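\documentclass[11pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{mathpazo}
\usepackage{microtype}
\usepackage[margin=1.10in]{geometry}
\usepackage{amsmath,amssymb,mathtools}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Rn}{\mathbb R^n}
\newcommand{\Sn}{\mathbb S^{n-1}}
\newcommand{\norm}[1]{\left\lVert #1\right\rVert}
\newcommand{\abs}[1]{\left\lvert #1\right\rvert}
\newcommand{\diver}{\operatorname{div}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\E}{\mathcal E}

\title[$p$-harmonic polynomials and Bernstein's inequality]{$p$-harmonic polynomials and Bernstein's inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

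\begin{document}

\begin{abstract}
We give a short proof that real $p$-harmonic polynomials on $\Rn$ are affine for $n\ge3$ and $p\ge n-1/6$, which includes the range $p\ge n-1/13$ of Manfredi and Sobral. It consists of a Taylor expansion at a maximum point on the sphere and Bernstein's inequality for trigonometric polynomials.
\end{abstract}

\maketitle

\section{Introduction and statement of the result}

For $1<p<\infty$, a function on $\Rn$ is called $p$-harmonic if it solves
\[
\Delta_pu=\diver\bigl(\abs{Du}^{p-2}Du\bigr)=0
\]
in the weak sense. Lewis \cite{Lewis} asked whether, for $p\ne2$, a homogeneous polynomial of degree $m\ge2$ can be $p$-harmonic, and showed that it cannot if $n=2$ or $m=2$. The case $m=3$ is due to Tkachev \cite{Tkachev}, and the cases $m=4$ and $(m,n)=(5,3)$ to Lewis and Vogel \cite{LewisVogel}. Manfredi and Sobral \cite{MS} excluded all degrees when $n\ge3$ and $p\ge n-1/13$. As reported in \cite{AVY,LMZ}, Dai and Li \cite{DaiLi} did so for $n\le4$, and for $n\le8$ when $p>2$. The question has now been answered in the negative for all $n$ and all $p\ne2$ by Li, Ma and Zhu \cite{LMZ} and by Akman, Vogel and Yaz{\i}c{\i} \cite{AVY}. Both of these proofs study an extremal problem for the Lie norm on the complex zero set of $\abs{Du}^2$, and then analyze the irreducible factors of $u$. Our aim is a simpler proof of the theorem of Manfredi and Sobral.

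A $p$-harmonic polynomial $u$ annihilates the expression
\[
\E_p(u)=\abs{Du}^2\Delta u+(p-2)\langle D^2u\,Du,Du\rangle,
\]
which equals $\abs{Du}^{4-p}\Delta_pu$ away from the critical points of $u$ and is zero at them.

\begin{theorem}\label{thm:main}
Suppose that $n\ge3$ and $p\ge n-1/6$. If $u$ is a real polynomial on $\Rn$ with $\E_p(u)=0$, then $u$ is affine. This applies in particular to $p$-harmonic polynomials.
\end{theorem}

\begin{remark}
We begin as in \cite{MS}. The normalization at a maximum point $e$ on the sphere, the use of Bernstein's inequality on great circles, and the trace identity \eqref{eq:trace} come from that paper. The proof there continues at a second extremal point, at distance $\pi/m$ from $e$, by means of interpolation at the Chebyshev nodes, the Bernstein--Szeg\H{o} inequality and a chain of numerical estimates. We need none of these steps. Instead we stay at $e$ and average over rotations about it: the equation then makes the fourth derivative of the average larger than Bernstein's inequality allows.
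\end{remark}

\begin{remark}
The theorem is contained in the results of \cite{AVY,LMZ}, and only the proof is claimed as new. The constant $1/6$ comes from inequality \eqref{eq:final}. That inequality is also valid for $p=2$, where solutions of every degree exist, so the argument does not give the full range $p\ne2$.
\end{remark}

Section~\ref{sec:estimate} contains an estimate in one variable (Lemma~\ref{lem:fourth}). Section~\ref{sec:proof} applies it to the average of a solution and deduces Theorem~\ref{thm:main}.

\section{A fourth-order estimate}\label{sec:estimate}

The only result we quote is Bernstein's inequality \cite[Chapter~X, \S3]{Zygmund}: every trigonometric polynomial $T$ of degree at most $m$ obeys $\norm{T'}_\infty\le m\norm{T}_\infty$. By iteration,
\begin{equation}\label{eq:bernstein}
\norm{T''}_\infty\le m^2\norm{T}_\infty,\qquad
\lVert T^{(4)}\rVert_\infty\le m^4\norm{T}_\infty.
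\end{equation}

\begin{lemma}\label{lem:fourth}
Let $n\ge3$, and let $T$ be an even real trigonometric polynomial of degree at most $m$ with $\norm{T}_\infty=T(0)=1$. Put $\lambda=-(n-1)T''(0)$ and $d=(n-1)m^2-\lambda$. Then
\[
\lim_{\theta\to0}\frac{T''+(n-2)\cot\theta\,T'+\lambda T}{\theta^2}
\le m^2\Bigl(d-\frac{(n-2)(m^2-1)}3\Bigr).
\]
\end{lemma}

\begin{proof}
Expand $T=1-a\theta^2/2+b\theta^4/24+O(\theta^6)$, so that $\lambda=(n-1)a$. Since $\cot\theta\,T'=-a+(b+2a)\theta^2/6+O(\theta^4)$, the constant terms in the numerator cancel, and the limit is
\[
\tfrac16\bigl((n+1)b+2(n-2)a-3(n-1)a^2\bigr).
\]
Now insert $b\le m^4$ and $a\le m^2$, which hold by \eqref{eq:bernstein}, and
\[
(n-1)a^2\ge(n-1)(2m^2a-m^4)=(n-1)m^4-2m^2d.\qedhere
\]
\end{proof}

\section{Proof of the theorem}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Assume that there is a solution of degree $m\ge2$. Its leading homogeneous part is again a solution, as the terms of degree $3m-4$ in the equation show. So we may take $u$ homogeneous, and scale it so that $\abs u\le1=u(e)$ on the unit sphere $\Sn$, for some $e\in\Sn$.

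Let $\nabla$, $\nabla^2$ and $\Delta_S$ be the gradient, Hessian and Laplacian of $\Sn$, and put $M=\nabla^2u+m^2uI$. The function $W=\abs{Du}^2$ is homogeneous of degree $2m-2$. On $\Sn$ it equals $m^2u^2+\abs{\nabla u}^2$, whence $\nabla W=2M\nabla u$. Separating radial and tangential derivatives, we have on $\Sn$
\begin{gather*}
\Delta u=\Delta_Su+m(m+n-2)u,\\
\langle D^2u\,Du,Du\rangle=\tfrac12\langle DW,Du\rangle
=m(m-1)uW+\langle M\nabla u,\nabla u\rangle.
\end{gather*}
Since $\nabla u(e)=0$ and $W(e)=m^2>0$, near $e$ the equation takes the form
\begin{equation}\label{eq:sphere}
\Delta_Su+\lambda u=-(p-2)\frac{\langle M\nabla u,\nabla u\rangle}{W},
\qquad \lambda=m(m+n-2)+(p-2)m(m-1).
\end{equation}
In particular $\Delta_Su(e)=-\lambda$, and therefore
\begin{equation}\label{eq:trace}
d\coloneqq\tr M(e)=(n-1)m^2-\lambda=(n-p)m(m-1).
\end{equation}

Along each great circle, $u$ is a trigonometric polynomial of degree at most $m$ in arc length, bounded by $1$. By \eqref{eq:bernstein}, the operator norm of $\nabla^2u$ is thus at most $m^2$ everywhere on $\Sn$. It follows that $M(e)$ is positive semidefinite, so its norm is at most its trace $d$. It also follows that $\abs{\nabla u}\le m^2\theta$, where $\theta$ is the spherical distance from $e$. As $\norm M\le d+O(\theta)$, $W=m^2+O(\theta)$ and $p>2$, equation \eqref{eq:sphere} gives
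\begin{equation}\label{eq:linear}
\abs{\Delta_Su+\lambda u}\le(p-2)m^2d\,\theta^2+O(\theta^3).
\end{equation}

Let $T(\theta)$ be the mean of $u(e\cos\theta+v\sin\theta)$ over the unit vectors $v\perp e$. It is an even trigonometric polynomial of degree at most $m$, and $\norm T_\infty=T(0)=1$. In the coordinates $(\theta,v)$ we have $\Delta_S=\partial_\theta^2+(n-2)\cot\theta\,\partial_\theta+(\sin\theta)^{-2}\Delta_v$, where $\Delta_v$ is the Laplacian of the unit sphere of $e^\perp$. Since $\Delta_vu$ has mean zero, averaging \eqref{eq:linear} over $v$ yields
\[
\abs{T''+(n-2)\cot\theta\,T'+\lambda T}\le(p-2)m^2d\,\theta^2+O(\theta^3).
\]
Letting $\theta\to0$ shows that $\lambda=-(n-1)T''(0)$, so $\lambda$ and $d$ are the numbers in Lemma~\ref{lem:fourth}. Dividing by $m^2\theta^2$ and applying that lemma, we get
\[
-(p-2)d\le d-\frac{(n-2)(m^2-1)}3.
\]
By \eqref{eq:trace}, this says that $(n-2)(m+1)\le3(p-1)(n-p)m$. Hence
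\begin{equation}\label{eq:final}
n-2<3(p-1)(n-p).
\end{equation}
This forces $p<n$. But then $n-p\le1/6$ makes the right side less than $(n-1)/2\le n-2$, which is impossible.
\end{proof}

\section{Declaration of generative AI}

This note was written by an AI language model. The proof has not been checked in a proof assistant.

\end{document}
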